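\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Num}{Num}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Sums of two roots without enumeration]
{The Borisov--Nuer conjecture and sums of two roots: a proof without enumeration}
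\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang and Yi showed that the sums of two roots exhaust $\II_{8n+1,1}$
exactly for $n=1,2$, and they described the exceptions of large negative
norm for every $n$. The case $n=1$ is the Borisov--Nuer conjecture.
Their proof combines estimates for vector-valued cusp forms with a machine
check of more than $77000$ vectors. We prove the whole theorem using
neither. For $n\le2$, if the perpendicular of a vector contains $A_4$ or
$D_4$, a covering radius bound and the classical theorems on sums of
squares give a decomposition. If it does not, its dual has no short
vectors, and the circle method with absolute values gives one.
The same circle method inequality handles all higher ranks.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

A vector bundle $\mathcal E$ on a smooth complex projective variety $X$,
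polarized by a very ample divisor $H$, is called \emph{Ulrich} when the
twists $\mathcal E(-jH)$ with $1\le j\le\dim X$ have no cohomology;
see \cite{ES,Beauville}. For line bundles on an Enriques surface $Y$
without smooth rational curves, existence is a question about the lattice
$\Num(Y)$. With the sign of the intersection form reversed, this is the
even unimodular lattice $\II_{9,1}$. Borisov and Nuer \cite[\S2]{BN} showed
that $\mathcal O_Y(D)$ is Ulrich exactly when $D-H$ and $2H-D$ are
\emph{roots}, that is, vectors of square $2$. These two classes add up
to $H$, which led them to the following statement.

\begin{conjecture}[Borisov--Nuer]
For each $\gamma\in\II_{9,1}$ there are roots $r,s$ with $\gamma=r+s$.
\end{conjecture}

Aprodu and Kim \cite{AK} interpreted the conjecture on moduli spaces of
K3 surfaces. A short argument proposed by Dawes \cite{Dawes} assumes that
primitive vectors of equal square are equivalent under
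$\mathrm O(\II_{9,1})$. In our convention this holds for positive square,
but it fails for square $-4$, where the perpendicular can be
$E_8\oplus\langle4\rangle$ or $D_9$ \cite[\S4]{WY}.
Wang and Yi \cite[Theorem~1.1]{WY} proved the conjecture as part of the
theorem below. For $\gamma$ in the even unimodular lattice $\II_{8n+1,1}$
of signature $(8n+1,1)$, let $R_n(\gamma)\le\infty$ count the ordered
pairs of roots with sum $\gamma$.

\begin{theorem}[Wang--Yi]\label{thm:main}
Fix $n\ge1$, and let $\gamma$ range over $M=\II_{8n+1,1}$.
\begin{enumerate}
\item $R_n(\gamma)>0$ holds for all $\gamma$ exactly when $n\le2$.
\item $R_n(\gamma)$ is finite for $\gamma^2<0$. It is infinite for
$\gamma^2>0$ and for $\gamma=0$.
\item Let $\gamma$ be a positive multiple of a primitive isotropic vector
$e$. The lattice $(e^\perp\cap M)/\Z e$ is even, unimodular and positive
definite of rank $8n$. The count $R_n(\gamma)$ is infinite if this lattice
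has a root, and zero otherwise.
\item For $n\ge3$, each even integer $\le0$ is the square of a primitive
$\gamma$ with $R_n(\gamma)=0$.
\item There is a constant $T_n^*>0$ with the following property. Among the
vectors with $-\gamma^2\ge T_n^*$, those with $R_n(\gamma)=0$ are precisely
the primitive ones for which $\gamma^\perp\cap M$ contains an even
unimodular lattice of rank $8n$ without roots.
\end{enumerate}
\end{theorem}

Parts (i) and (v) are the difficult ones. In \cite{WY} they rest on local
densities, the Weil representation, Poincar\'e series and uniform bounds
for Petersson norms. For (i), these estimates leave the ranges
$0<-\gamma^2\le200$ for $n=1$ and $0<-\gamma^2\le100$ for $n=2$, where
$3321$ and $74029$ vectors are examined by computer.

We give a proof of Theorem~\ref{thm:main} that leaves no finite range to
examine. Its analytic input is Poisson summation, and its numerical input
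is a few values of explicit functions in
Propositions~\ref{prop:n1} and~\ref{prop:n2}. We do not reprove the sharp
lower bounds for $R_1$ and $R_2$ in \cite[Corollaries~1.2 and~1.3]{WY}.

\subsection{Outline of the proof}
Put $T=-\gamma^2$ and $K=\gamma^\perp\cap M$. A root decomposition
$\gamma=x+(\gamma-x)$ is the same as a solution $x\in M$ of
\begin{equation}\label{eq:basic}
 (x,\gamma)=-T/2,\qquad x^2=2.
\end{equation}
The case $T\le0$ is elementary, so let $T>0$. In the first three steps,
$n\le2$.

\smallskip
\emph{Step 1: an approximate solution.}
We first solve \eqref{eq:basic} with $x^2\le2$ in place of $x^2=2$.
At the cusp nearest to $\gamma$, the linear equation becomes a congruence
in a unimodular lattice of rank $8n$. It is then enough to bound the
covering radius of a sublattice with cyclic quotient.

\smallskip
\emph{Step 2: perpendiculars containing $A_4$ or $D_4$.}
Adding a vector of such a sublattice of $K$ to $x$ preserves the linear
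equation. By the three- and four-square theorems, it can raise $x^2$ by
any nonnegative even integer. This step replaces the enumeration.

\smallskip
\emph{Step 3: the remaining perpendiculars.}
If $K$ contains neither lattice, then $T$ is automatically large enough
for analysis, and the nonzero vectors of the dual $K'$ have square at
least $32/T$ for $n=1$ and $24/T$ for $n=2$. In the circle method for $K$,
the arc at the origin then outweighs all other contributions.

\smallskip
\emph{Step 4: higher ranks.}
For $n\ge3$, the same inequality applies to a corank-one sublattice of $K$
once $T$ exceeds a constant multiple of its determinant. Hermite's
inequality supplies such a sublattice of determinant $o(T)$.

\smallskip
Several elementary reductions come from \cite{WY}, and we include their
proofs. They are Proposition~\ref{prop:nonneg}, Lemmas~\ref{lem:coset}
and~\ref{lem:split}, the identity \eqref{eq:sphere}, the proof of (iv), and
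the use of a corank-one sublattice of least determinant.
Lemma~\ref{lem:low} adapts the convexity argument of
\cite[Lemma~5.3]{WY}. Measuring a vector by its products with isotropic
vectors is standard for Lorentzian lattices \cite{CS,Borcherds}.
Section~\ref{sec:theta} is a form of the classical circle method
\cite[Chapter~11]{Iwaniec}, together with Banaszczyk's device of
differentiating the Poisson formula \cite{Ban}. Other representation
theorems that are uniform in the lattice appear in \cite{BD,Rouse,Waibel}.

Section~\ref{sec:lattice} contains the lattice arguments and
Section~\ref{sec:theta} the analytic one. Sections~\ref{sec:n1}
and~\ref{sec:n2} treat $n=1$ and $n=2$, and Section~\ref{sec:general}
finishes the proof.

\section{Lattice reductions}\label{sec:lattice}
\subsection{Notation and preliminaries}
For a lattice $L$ with dual $L'$, write $x^2=(x,x)$ and $Q(x)=x^2/2$.
If $L$ is positive definite, $\min L$ is its least nonzero square.
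If $L$ is integral, $\ell(L)$ is the least number of generators of $L'/L$.
The standard basis of $\R^k$ is $\eps_1,\dots,\eps_k$, and
$D_k^+=D_k\cup(D_k+(\frac12,\dots,\frac12))$.
Throughout, $M=\II_{8n+1,1}$ and $U=\Z e+\Z f$, with $e^2=f^2=0$ and
$(e,f)=-1$. The letter $P$ denotes an even positive definite unimodular
lattice of rank $8n$. We use these classical facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $M\cong U\oplus P$ for every $P$. For $n=1$ we have
$P\cong E_8=D_8^+$, and for $n=2$ we have $P\cong E_8\oplus E_8$ or
$D_{16}^+$ \cite[Chapter~V]{Serre}.
\item A primitive nondegenerate sublattice of $M$ and its perpendicular
have isomorphic discriminant groups \cite[Proposition~1.6.1]{Nikulin}.
\item The primitive vectors of $M$ of a given positive square form one
orbit of $\mathrm O(M)$ \cite[Theorem~1.14.4]{Nikulin}.
\item In rank $r$, $\min L\le(4/3)^{(r-1)/2}(\det L)^{1/r}$ (Hermite).
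\item Every nonnegative integer is a sum of four squares (Lagrange). Every
positive integer $\equiv3\pmod8$ is a sum of three odd squares (Gauss).
\end{enumerate}
Any primitive isotropic $e\in M$ belongs to a splitting $M=U\oplus P$:
take $f_0$ with $(e,f_0)=-1$ and set $f=f_0+Q(f_0)e$.
Here $P\cong(e^\perp\cap M)/\Z e$.

\begin{proposition}\label{prop:nonneg}
If $\gamma^2>0$ or $\gamma=0$, then $R_n(\gamma)=\infty$.
Part \textup{(iii)} of Theorem~\ref{thm:main} also holds.
\end{proposition}
\begin{proof}
Let $\gamma^2>0$. By (F3), we may take $\gamma=k(e-mf)$ in
$U\oplus E_8^{\oplus n}$, with $k,m\ge1$. For each $j\ge k$, Lagrange's
theorem gives $v\in D_4\subset E_8$ with $v^2=2+2mj(j-k)$, and
$x=je+m(j-k)f+v$ solves \eqref{eq:basic}. The same formula with $k=0$
covers $\gamma=0$. For $\gamma=ke\ne0$ in $U\oplus P$, the solutions of
\eqref{eq:basic} are the vectors $je+v$ with $j\in\Z$ and $v$ a root of $P$.
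\end{proof}

\subsection{The perpendicular lattice}
From now on $\gamma=k\gamma_0$, with $k\ge1$ and $\gamma_0$ primitive, and
\[
 T=-\gamma^2>0,\qquad \delta=-\gamma_0^2=T/k^2,\qquad K=\gamma^\perp\cap M.
\]
The lattice $K$ is positive definite of rank $8n+1$. By (F2),
$\det K=\delta$ and $\ell(K)=1$.
For an even positive definite lattice $L$ and $\mu\in L'$, put
\[
 a_L(\mu,t)=\#\{v\in L+\mu:Q(v)=t\}.
\]
The index $(\mu,t)$ is \emph{compatible} if $t-Q(\mu)\in\Z$.

\begin{lemma}\label{lem:coset}
\leavevmode
\begin{enumerate}
\item $R_n(\gamma)=a_K(\mu,T/8+1)$ for a compatible index.
\item Let $u\in K'$ be primitive, and put $L=K\cap u^\perp$ and $c=\det L$.
Then $c=\delta u^2$ and $\ell(L)\le2$. Moreover,
$R_n(\gamma)\ge a_L(\nu,t)$ for a compatible index with
$t\ge T/8+1-\delta/(8c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear equation in \eqref{eq:basic} reads $(x,\gamma_0)=-k\delta/2$.
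It is solvable because $M$ is unimodular and $\delta$ is even. The vectors
$v=x-\gamma/2$ form a coset $K+\mu\subset K'$, and $Q(v)=Q(x)+T/8$.
This gives (i).

In (ii), the projection of $K$ to $\R u$ is $\Z u/u^2$, so $\delta=c/u^2$.
The perpendicular of $L$ in $M$ has rank two, so $\ell(L)\le2$ by (F2).
Some $v\in K+\mu$ has a projection $w\in\R u$ with
$w^2\le1/(4u^2)=\delta/(4c)$. Take $\nu=v-w\in L'$ and $t=T/8+1-Q(w)$,
and count only the vectors in $v+L$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\gamma$ is primitive and $K$ contains a unimodular lattice $P$ of rank
$8n$, then $R_n(\gamma)$ is twice the number of roots of $P$.
\end{lemma}
\begin{proof}
We can write $M=U\oplus P$ and $\gamma=ae+bf$, with $a,b>0$ coprime.
The linear equation forces $x=jae+(1-j)bf+v$ with $j\in\Z$ and $v\in P$.
Then $x^2=2$ means $Q(v)=1+abj(1-j)$. The right side is $1$ for $j=0,1$
and negative otherwise.
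\end{proof}

\subsection{Root sublattices of rank four}
Call an even positive definite lattice \emph{sparse} if it has no
sublattice isometric to $A_4$ or $D_4$. The components of its root system
are then of type $A_1$, $A_2$ or $A_3$. In particular, a sparse lattice of
rank $r$ has at most $4r$ roots.

\begin{lemma}\label{lem:squares}
Suppose that $K$ is not sparse, and that some $x\in M$ satisfies
$(x,\gamma)=-T/2$ and $x^2\le2$. Then $R_n(\gamma)>0$.
\end{lemma}
\begin{proof}
Let $R\subset K$ be a copy of $A_4$ or $D_4$, and let $\lambda\in R'$ be
the orthogonal projection of $x$. For $v\in R$, we have
$(x+v)^2-x^2=(\lambda+v)^2-\lambda^2$. So it suffices to find a vector of
square $\lambda^2+2m$ in $\lambda+R$ for every integer $m\ge0$.

If $R=D_4$, triality lets us assume $\lambda\in\Z^4$. Lagrange's theorem
gives a vector in $\Z^4$ of square $\lambda^2+2m$. Its coordinate sum has
the same parity as that of $\lambda$, so it lies in $\lambda+D_4$.

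If $R=A_4$, then up to sign $\lambda+R$ is the projection of
$\{v\in\Z^5:\sum v_i=j\}$ for some $j\in\{0,1,2\}$. The projection lowers
squares by $j^2/5$. On this set $v^2\ge j$ and $v^2\equiv j\pmod2$, and we
show that every such value occurs. The argument is that of Cauchy's lemma
\cite{Nathanson}. For odd $N\ge1$, write $4N-1=A^2+B^2+C^2$ with $A,B,C$
odd, and choose signs so that $4\mid1+A+B+C$. Then
\[
 w=\tfrac14(1+A+B+C,\ 1+A-B-C,\ 1-A+B-C,\ 1-A-B+C)\in\Z^4
\]
has coordinate sum $1$ and square $N$. The vectors $(w,j-1)$, together
with $0$ when $j=0$, give all the required values.
\end{proof}

\subsection{The nearest cusp}\label{sec:cusp}
Choose a primitive isotropic $e\in M$ for which $b=-(\gamma,e)$ is positive
and as small as possible. In a splitting $M=U\oplus P$, write
\[
 \gamma=ae+bf+b\xi,\qquad b\xi\in P,\qquad T=2ab-b^2\xi^2.
\]
Let $d$ be the order of $\xi$ modulo $P$, so $d\mid b$. Put
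\[
 S=S_\xi=\{v\in P:(v,\xi)\in\Z\},\qquad
 d_*=\begin{cases}d^2,&d\text{ even},\\ d^2-1,&d\text{ odd}.\end{cases}
\]
Pairing with $\xi$ identifies $P/S$ with $\frac1d\Z/\Z$. Thus $\det S=d^2$
and $S'=P+\Z\xi$. A pair $(w,h)$, with $w\in P$ and $h$ a positive integer,
is \emph{admissible} if $h(\alpha,\xi)\in\Z$ for every root $\alpha\in P$
perpendicular to $w$. For example, $(0,d)$ is admissible.
Finally, for a positive definite lattice $L$, let $\sigma(L)$ be four times
the square of its covering radius.

\begin{lemma}\label{lem:cusp}
\leavevmode
\begin{enumerate}
\item $T\ge b^2(2-\dist(\xi,P)^2)$.
\item $S$ embeds isometrically in $K$, and
$\min K'\ge\min\{d^2/T,\ \min S'\}$.
\item $\min S'=h^2w^2/d^2$ for an admissible pair with $w\ne0$.
\item If $K$ is not sparse and $\sigma(S)<16+Td_*/d^2$, then
$R_n(\gamma)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $v\in P$, the vector $f_v=f+v+Q(v)e$ is primitive and isotropic,
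and $-(\gamma,f_v)=bQ(v-\xi)+T/(2b)$. This is positive, hence at least $b$.

(ii) The map $v\mapsto v+(v,\xi)e$ is an isometry from $S$ onto
$K\cap e^\perp$. A shortest nonzero $u\in K'$ either projects to a nonzero
vector of $S'$ or is perpendicular to this copy of $S$. In the second case
$u^2=d^2/\delta\ge d^2/T$, by Lemma~\ref{lem:coset}(ii).

(iii) Let $u\in P+i\xi$ be a shortest nonzero vector of $S'$. Put
$h=\gcd(i,d)$ and $w=(d/h)u\in P$. For a root $\alpha\perp w$, both
$i(\alpha,\xi)$ and $d(\alpha,\xi)$ are integers. Hence so is
$h(\alpha,\xi)$.

(iv) Put $q=(b/d)\lfloor d/2\rfloor$. A vector $x=pe+qf+v$ satisfies
$(x,\gamma)=-T/2$ exactly when
\[
 p=(v,\xi)+\frac T{2b}-\frac{qa}b.
\]
Both $qa/b$ and $T/(2b)=a-(b/d)Q(d\xi)/d$ lie in $\frac1d\Z$. So the
$v\in P$ for which $p$ is an integer form a coset of $S$. Substituting for
$p$ gives
\begin{equation}\label{eq:sphere}
 x^2=(v-q\xi)^2-\frac{Tq(b-q)}{b^2}=(v-q\xi)^2-\frac{Td_*}{4d^2}.
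\end{equation}
Take $v$ in this coset nearest to $q\xi$. Then $x^2<4$, so $x^2\le2$
because $M$ is even. Now apply Lemma~\ref{lem:squares}.
\end{proof}

\subsection{Covering radii}
If $L_0\subset L$ is primitive and $\overline L$ is the projection of $L$
perpendicular to $L_0$, then
\begin{equation}\label{eq:layers}
 \sigma(L)\le\sigma(L_0)+\sigma(\overline L).
\end{equation}
Indeed, one chooses a nearest layer and then a nearest point in it.
Similarly, for any sublattice $R\subset P$,
\begin{equation}\label{eq:correct}
 \sigma(S)\le\sigma(S+R)+\sigma(S\cap R).
\end{equation}
To see this, approximate a point $x$ by $s+r\in S+R$. The component of
$x-s$ perpendicular to $R$ has square at most $\sigma(S+R)/4$, and the
other component can be reduced modulo $S\cap R$.

Since $\sigma(\Z v)=v^2$, a plane lattice $L$ of determinant $\Delta$ and
minimum $m$ satisfies
\begin{equation}\label{eq:plane}
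 \sigma(L)\le m+\frac\Delta m\le m_0+\frac\Delta{m_0}
 \qquad\text{if }m=m_0\text{ or }m_0\le m\le\frac\Delta{m_0}.
\end{equation}
We also need
\begin{equation}\label{eq:radii}
 \sigma(A_{15})=16,\qquad \sigma(D_k)\le\max\{k,4\},\qquad
 \sigma(P)\le4n\quad(n\le2).
\end{equation}
The first value is in \cite[Chapter~4, \S6.1]{CS}. For the others, let
$x\in\R^k$, $t_i=\dist(x_i,\Z)$ and $t=\max t_i\le\frac12$. Round each
coordinate, and correct the parity at the worst one if necessary. This gives
$\dist(x,D_k)^2\le\sum t_i^2+1-2t\le\max\{k/4,1\}$.
In $D_{8n}^+$ we may replace every $t_i$ by $\frac12-t_i$, and so assume
$\sum t_i\le2n$. The bound is then at most $2nt+1-2t\le n$.

We shall use Kac coordinates \cite[\S8.6]{Kac}. Let $\Phi\subset P$ be an
irreducible root system, with simple roots $\alpha_i$ ($i\ge1$) and highest
root $-\alpha_0=\sum m_i\alpha_i$. Put $m_0=1$; the $m_i$ are the
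\emph{marks} of the extended Dynkin diagram. The closed alcove is a
fundamental domain for the affine Weyl group
\cite[Chapter~VI, \S2]{Bourbaki}. So, after translating $\xi$ by $\Z\Phi$
and choosing the simple roots suitably,
\[
 c_0=1+(\alpha_0,\xi)\ge0,\qquad c_i=(\alpha_i,\xi)\ge0\quad(i\ge1),
 \qquad \sum_{i\ge0}m_ic_i=1.
\]
Put $I=\{i:c_i>0\}$ and $m(I)=\sum_{i\in I}m_i$. Then
\begin{equation}\label{eq:kac}
 \alpha_i\in S\ \text{ for }i\notin I,\qquad\text{and}\qquad
 m(I)\le h\ \text{ if }h\ge1\text{ and }h(\Phi,\xi)\subset\Z,\ h\in\Z.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $n\le2$, let $\xi\in P\otimes\Q$ be any vector of order $d$ modulo $P$,
and put $S=S_\xi$. Then
\begin{equation}\label{eq:cover}
 \sigma(S)\le14+d^2/2.
\end{equation}
More precisely, if $d\ge3$, then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma(S)\le16+d^2/4$;
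\item $d\ge6$ and $\sigma(S)\le22+d^2/8$;
\item $P=S+R$ for some $R\cong A_2$ such that $S\cap R$ has no roots.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=1$, use \eqref{eq:radii}. For $d=2$, either $S=D_{16}$, or some root
$\alpha$ lies outside $S$ and \eqref{eq:correct} applies with $R=\Z\alpha$.
Either way $\sigma(S)\le16$. Let $d\ge3$ and argue by induction.

Suppose that $P$ contains a lattice $R\cong A_2$ such that $S\cap R$ has no
roots. Put $j=[R:S\cap R]$. The lattice $S\cap R$ has determinant $3j^2$,
and its minimum lies in $[6,2j]$ by (F4). Hence $j\ge3$, and
\eqref{eq:plane} gives $\sigma(S\cap R)\le6+j^2/2$.
If $j=d$, we are in case (c), and \eqref{eq:correct} gives
\eqref{eq:cover}. Otherwise $S+R=S_{j\xi}$ has index $d/j\ge2$ in $P$.
Then $d\ge6$ and, by induction,
\[
 \sigma(S)\le20+\tfrac12\bigl(j^2+(d/j)^2\bigr)\le22+d^2/8\le14+d^2/2.
\]

Suppose that there is no such $R$. We claim that $m(I)\le2$ for each
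component $\Phi$ of the root system of $P$. Pass from $0$ to the highest
root through positive roots, adding one simple root at a time. List the
products of these vectors with $\xi$, and append the number $1$. This
sequence is nondecreasing and has exactly $m(I)$ strict increases.
If $m(I)\ge3$, the second increase is a step from a root $\beta$ to a root
$\beta+\alpha_i$ with $0<(\beta,\xi)<(\beta+\alpha_i,\xi)<1$.
Then $R=\Z\beta+\Z\alpha_i$ has no root in $S$, a contradiction.

For a component $E_8$, the claim forces $I$ to be a single node of mark at
most $2$, so that $2(\Phi,\xi)\subset\Z$. As $d\ge3$, we must have
$P=D_{16}^+$. Here $I$ is one node of mark $2$ or two nodes of mark $1$.
In the first case $S\supset D_j\oplus D_{16-j}$ with $2\le j\le14$, so
$\sigma(S)\le18$. In the second case $S$ contains $D_{15}$ or $A_{15}$.
A primitive $w\in P$ perpendicular to this sublattice is not a root, so
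$\det(S\cap w^\perp)\ge\det(P\cap w^\perp)=w^2\ge4$. Now \eqref{eq:layers}
and \eqref{eq:radii} give $\sigma(S)\le16+d^2/4$. Thus (a) holds in both
cases, and it implies \eqref{eq:cover}.
\end{proof}

\begin{corollary}\label{cor:dense}
If $n\le2$, $K$ is not sparse and $T\ge d^2/2$, then $R_n(\gamma)>0$.
\end{corollary}
\begin{proof}
We have $14+d^2/2<16+d_*/2$, so Lemma~\ref{lem:cusp}(iv) applies.
\end{proof}

\section{Theta coefficient estimates}\label{sec:theta}

In this section $L$ is an even positive definite lattice of rank
$2\kappa\ge8$ and determinant $D$. Put $\ee(x)=\exp(2\pi ix)$ and
\[
 \theta(y)=\sum_{v\in L}e^{-\pi yv^2},\qquad
 \psi(Y)=\sum_{0\ne u\in L'}e^{-\pi Yu^2}.
\]
Poisson summation gives
\begin{equation}\label{eq:poisson}
 1+\psi(1/y)=\sqrt D\,y^\kappa\theta(y).
\end{equation}

\subsection{Gaussian sums}

\begin{lemma}\label{lem:gauss}
For $y_1>0$,
\begin{align}
 \psi(Y)&\le\sqrt D\,y_1^{\kappa-1/2}\theta(y_1)\,Y^{-1/2}
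   &&(Y\ge1/y_1),\label{eq:large}\\
 \psi(1/y)&\le\sqrt D\,y^\kappa
   \bigl(1+(\theta(y_1)-1)e^{-2\pi(y-y_1)}\bigr)
   &&(y\ge y_1).\label{eq:small}
\end{align}
If $L$ has at most $N$ roots and $4\pi y>\kappa$, then
\begin{equation}\label{eq:theta}
 \theta(y)\le\frac{2\pi y\,(2+Ne^{-2\pi y})}{4\pi y-\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
The function $g(x)=\sqrt x\sum_{j\ne0}e^{-\pi xj^2}$ is decreasing.
For $x\ge1/(2\pi)$ this holds termwise. For $x\le1/(2\pi)$, write
$g(x)=1-\sqrt x+2\sum_{j\ge1}e^{-\pi j^2/x}$. The derivative of the last
term is at most $8\pi^3\sum_{j\ge1}j^2e^{-2\pi^2j^2}<1<1/(2\sqrt x)$.
Splitting $L'$ into lines through the origin, we see that
$\sqrt Y\psi(Y)$ is decreasing. Together with \eqref{eq:poisson}, this
proves \eqref{eq:large}. Inequality \eqref{eq:small} follows from
\eqref{eq:poisson} and $\min L\ge2$.

By \eqref{eq:poisson}, $y^\kappa\theta(y)$ is increasing. Differentiate,
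and use $v^2\ge4$ for the nonzero vectors that are not roots:
\[
 \kappa\theta(y)\ge\pi y\sum_{v\in L}v^2e^{-\pi yv^2}
 \ge\pi y\bigl(4\theta(y)-4-2Ne^{-2\pi y}\bigr).
\]
This is \eqref{eq:theta}.
\end{proof}

\subsection{A criterion for positivity}
Let $\ell\ge\ell(L)$, and put
\[
 \beta=\frac\kappa2-\frac\ell4,\qquad p=\beta-\frac12,\qquad
 k_p=\frac{\pi p}{2(p-1)},\qquad Z=\zeta(2\beta-1)-\zeta(2\beta).
\]
We assume that $p>1$.

\begin{proposition}\label{prop:circle}
Let $0<\lambda\le\min L'$ and $1\le Y_1\le k_p$. Suppose that
\begin{equation}\label{eq:hyp}
 Y^\beta\psi(Y)\le C\max\{Y,Y_1\}^p\qquad(Y\ge\sqrt3/2),
\end{equation}
and put $J=C\max\{Y_1^p,\ k_p(\beta/(\pi\lambda))^{p-1}\}$.
Let $(\mu,t)$ be compatible with $t>0$, let $0<y\le\frac12$, and put
$s=2\pi ty$. If
\begin{equation}\label{eq:criterion}
 \frac\pi2Z+3y^{(\kappa-1)/2}+Jy^{\beta-1}
 <\frac{2\pi s^{\kappa-1}e^{-s}}{\Gamma(\kappa)},
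\end{equation}
then $a_L(\mu,t)>0$.
\end{proposition}
\begin{proof}
Write $\tau=x+iy$ and $\Theta(\tau)=\sum_{v\in L+\mu}\ee(\tau Q(v))$. Then
\begin{equation}\label{eq:integral}
 e^{-s}\sqrt D\,a_L(\mu,t)=\int_{-1/2}^{1/2}\sqrt D\,\Theta(\tau)\ee(-tx)\,dx.
\end{equation}
For $|x|<\frac12$, let $c\tau-h$ be a shortest nonzero vector of
$\Z\tau+\Z$, with $c\ge0$, and put $Y(x)=y/|c\tau-h|^2$.
Then $\gcd(c,h)=1$, and $Y(x)\ge\sqrt3/2$ by (F4). It follows that $c\ge1$.
Also $c^2\le1/(yY(x))$, and $h=0$ if $c=1$.

Put $\omega=\tau-h/c$. Poisson summation on each coset of $cL$ gives
\begin{gather*}
 \sqrt D\,\Theta(\tau)=c^{-2\kappa}(-i\omega)^{-\kappa}
 \sum_{u\in L'}G(u)\,\ee\Bigl(-\frac{Q(u)}{c^2\omega}\Bigr),\\
 G(u)=\sum_{v\in(L+\mu)/cL}\ee\Bigl(\frac{hQ(v)+(u,v)}c\Bigr).
\end{gather*}
Expand $|G(u)|^2$ as a sum over pairs $(v+w,v)$ with $w\in L/cL$. The sum
over $v$ vanishes unless $w/c\in L'$, which holds for at most $c^\ell$
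classes $w$. Hence $|G(u)|\le c^{\kappa+\ell/2}$, and the term of index $u$
has modulus at most
\[
 c^{\ell/2}\,|c\tau-h|^{-\kappa}e^{-\pi Y(x)u^2}.
\]
We split \eqref{eq:integral} into three parts.

\emph{Terms with $u=0$ and $c=1$.}
The integrand is $(-i\tau)^{-\kappa}\ee(-tx)$. By Fourier inversion, its
integral over $\R$ is
\[
 \frac{(2\pi)^\kappa t^{\kappa-1}e^{-s}}{\Gamma(\kappa)}
 =y^{1-\kappa}\,\frac{2\pi s^{\kappa-1}e^{-s}}{\Gamma(\kappa)}.
\]
If $|\tau|^2<y$, then $\pm\tau$ are the only shortest vectors of
$\Z\tau+\Z$, since this lattice has covolume $y$. In that case $|x|<\frac12$
and $c=1$. Extending the integral to $\R$ therefore changes it by at most
$\int_\R\max\{\sqrt y,|x|\}^{-\kappa}dx\le3y^{(1-\kappa)/2}$.

\emph{Terms with $u=0$ and $c\ge2$.}
There are at most $c-1$ classes $h$ modulo $c$. As $\kappa\ge4$, these
terms contribute at most
\[
 \sum_{c\ge2}(c-1)c^{-2\beta}\int_\R|x+iy|^{-\kappa}dx
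 \le\frac\pi2Zy^{1-\kappa}.
\]

\emph{Terms with $u\ne0$.}
Put $F(Y)=Y^\beta\psi(Y)$. Since $c^2\le1/(yY(x))$, these terms contribute
at most $y^{\beta-\kappa}\int_{-1/2}^{1/2}F(Y(x))\,dx$. For each $h/c$, the
condition $|c\tau-h|^2\le y/Y$ defines an interval of length
$(2/c)(y/Y-c^2y^2)_+^{1/2}$. So the set where $Y(x)\ge Y$ has measure at most
\[
 2\sum_{c\ge1}(y/Y-c^2y^2)_+^{1/2}
 \le2\int_0^\infty(y/Y-c^2y^2)_+^{1/2}\,dc=\frac\pi{2Y}.
\]
Put $Y_2=\max\{Y_1,\beta/(\pi\lambda)\}$. Every term of $F$ decreases for
$Y\ge Y_2$, so \eqref{eq:hyp} gives
$F(Y)\le C\min\{\max\{Y,Y_1\},Y_2\}^p$. Therefore
\begin{align*}
 \int_{-1/2}^{1/2}F(Y(x))\,dx
 &\le CY_1^p+\int_{Y_1}^{Y_2}\frac\pi{2Y}\,CpY^{p-1}\,dY\\
 &=C\bigl(Y_1^p+k_pY_2^{p-1}-k_pY_1^{p-1}\bigr)\le J,
\end{align*}
where the last step uses $Y_1\le k_p$.

After multiplication by $y^{\kappa-1}$, the three errors total at most the
left side of \eqref{eq:criterion}, and the main term is its right side.
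\end{proof}

\begin{corollary}\label{cor:linear}
For $\kappa\ge12$ there is a constant $C_\kappa$ such that
$a_L(\mu,t)>0$ whenever $\ell(L)\le2$, the index is compatible, and
$t\ge C_\kappa D$.
\end{corollary}
\begin{proof}
Take $\ell=2$. Since $\min L\ge2$, a packing argument gives
$\theta(1)\ll_\kappa1$. Lemma~\ref{lem:gauss} with $y_1=1$ then gives
\eqref{eq:hyp} with $Y_1=1$ and $C\ll_\kappa\sqrt D$. As $DL'\subset L$, we
may take $\lambda=1/D$, and so $J\ll_\kappa D^{\beta-1}$.
Choose $y=\kappa/(2\pi t)$. By Stirling's formula, the right side of
\eqref{eq:criterion} exceeds $2/\sqrt\kappa$. On the left,
$Z\le\sum_{c\ge2}c^{2-\kappa}\le2^{3-\kappa}$, so the first term is less than
$1/\sqrt\kappa$. The other two terms tend to zero as $t/D\to\infty$.
\end{proof}

\section{The case of \texorpdfstring{$\II_{9,1}$}{II(9,1)}}\label{sec:n1}

We return to the notation of Section~\ref{sec:cusp}. The remaining task is
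to show that a sparse lattice $S$ has no short dual vectors.

\subsection{Sparse sublattices}

\begin{lemma}\label{lem:Dk}
Let $S=S_\xi\subset P$ be sparse, and let $h$ be a positive integer.
If $P$ contains a copy of $D_j$, $j\ge2$, with $h(D_j,\xi)\subset\Z$, then
$j\le2h+\min\{h,2\}$.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_j$ be the standard coordinates of the projection of
$\xi$. Modulo $1$, all the numbers $\pm\xi_i$ lie in a single coset of
$\frac1h\Z/\Z$. Negation acts on this coset with $g\le\min\{h,2\}$ fixed
points and $(h-g)/2$ orbits of size two. Four coordinates at one fixed point
would give $D_4\subset S$, and five in one orbit would give $A_4\subset S$.
Hence $j\le3g+2(h-g)$.
\end{proof}

Number the $E_8$ diagram as in \cite{Bourbaki}: the nodes $1,3,4,5,6,7,8$
form a chain, and $2$ is joined to $4$. The fundamental weights $\omega_i$
have positive products with one another, and
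\begin{equation}\label{eq:E8}
 \begin{array}{c|cccccccc}
 i&1&2&3&4&5&6&7&8\\\hline
 m_i&2&3&4&6&5&4&3&2\\
 \omega_i^2&4&8&14&30&20&12&6&2\\
 (\omega_i,\omega_1)&4&5&7&10&8&6&4&2
 \end{array}
\end{equation}
Moreover, $(\omega_i,\omega_j)=m_i(9-j)$ for $i\le4<j$.

\begin{lemma}\label{lem:E8}
Let $S=S_\xi\subset E_8$ be sparse, and let $(w,h)$ be admissible.
If $w=0$, then $h\ge7$. If $w\ne0$, then $h^2w^2\ge32$.
\end{lemma}
\begin{proof}
Consider a set of nodes of the $E_8$ diagram that meets every connected
subdiagram with four nodes. It meets $\{1,2,3,4\}$, $\{5,6,7,8\}$,
$\{2,3,4,5\}$, $\{3,4,5,6\}$ and $\{4,5,6,7\}$. Hence it contains one of
the pairs
\[
 \{4,j\}\ (j\ge5),\qquad\{i,5\}\ (i\le3),\qquad
 \{2,6\},\qquad\{3,6\},\qquad\{3,7\}.
\]
Each of these pairs $\{i,j\}$ has $m_i+m_j\ge7$ and
$(\omega_i+\omega_j)^2\ge36$. If $w=0$, apply this to $I\setminus\{0\}$;
then \eqref{eq:kac} gives $h\ge7$. If $w\ne0$ and $h=1$, choose the simple
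roots so that $w$ is dominant, and apply it to $\{i:(\alpha_i,w)>0\}$.
This gives $w^2\ge36$.

It remains to treat $h\ge2$ and $w^2\in\{2,4,6\}$. Such a $w$ is conjugate
to $\omega_8$, $\omega_1$ or $\omega_7$, so it is perpendicular to $E_7$,
$D_7$ or $E_6$, respectively. A connected subdiagram with four nodes
survives the removal of nodes of total mark at most $3$ from the extended
$E_7$ diagram, or at most $2$ from the extended $E_6$ diagram. By
\eqref{eq:kac}, $h\ge4$ if $w^2=2$, and $h\ge3$ if $w^2=6$.
If $w^2=4$, then $h\ge3$ by Lemma~\ref{lem:Dk}.
\end{proof}

\subsection{Existence of decompositions}

\begin{proposition}\label{prop:n1}
$R_1(\gamma)>0$ whenever $\gamma^2<0$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:cusp}(i) and \eqref{eq:radii} give $T\ge b^2\ge d^2$.
By Corollary~\ref{cor:dense}, we may assume that $K$, and hence $S$, is
sparse. Lemmas~\ref{lem:cusp} and~\ref{lem:E8} give $d\ge7$ and
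$\min S'\ge32/d^2$. Since $T$ is even, we obtain
\[
 T\ge50,\qquad\min K'\ge32/T.
\]
We apply Proposition~\ref{prop:circle} to $L=K$ and $t=T/8+1$, with
$\kappa=9/2$, $\ell=1$, $\beta=2$, $p=3/2$, $k_p=3\pi/2$ and $\lambda=32/T$.

As $K$ has at most $36$ roots, \eqref{eq:theta} gives $\theta(1/2)<6.27$.
By \eqref{eq:large}, $Y^2\psi(Y)\le0.392\sqrt T\,Y^{3/2}$ for $Y\ge2$.
For $\sqrt3/2\le Y\le2$ and $y=1/Y$, inequality \eqref{eq:small} gives
\[
 Y^2\psi(Y)/\sqrt T\le y^{5/2}+5.27\,y^{5/2}e^{\pi-2\pi y}.
\]
The last term decreases for $y\ge1/2$. The sum is therefore less than
$1+0.94$ for $y\le1$, and less than $1.44+0.23$ for $1\le y\le2/\sqrt3$.
Since $2<0.392\cdot3^{3/2}$, hypothesis \eqref{eq:hyp} holds with
$C=0.392\sqrt T$ and $Y_1=3$. Thus
\[
 J\le\max\{2.04\sqrt T,\ 0.261\,T\}.
\]
Now take $y=4/(T+8)\le2/29$, so that $s=\pi$. The function $\sqrt T/(T+8)$
decreases for $T\ge50$, so $Jy<1.05$. The left side of \eqref{eq:criterion}
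is less than $0.19+0.03+1.05=1.27$. The right side is
$32\pi^4e^{-\pi}/105>1.28$. Lemma~\ref{lem:coset}(i) finishes the proof.
\end{proof}

\section{The case of \texorpdfstring{$\II_{17,1}$}{II(17,1)}}\label{sec:n2}

The argument is the same for $n=2$, except that the inequality
$T\ge d^2/2$ can fail. We prove it with $7/18$ in place of $1/2$, and
sharpen Lemma~\ref{lem:cover} to match.

\subsection{The two cusps}

\begin{lemma}\label{lem:low}
For $n=2$, we have $T\ge\frac7{18}b^2$.
\end{lemma}
\begin{proof}
Among the splittings $M=U\oplus E_8\oplus E_8$ with $b_1=-(\gamma,e)>0$,
choose one with $b_1$ least. Write $\gamma=a_1e+b_1f+b_1(x+x')$, with $x$ and
$x'$ in the spans of the two factors. Replacing $f$ by $f_v=f+v+Q(v)e$, and
each $w\in E_8\oplus E_8$ by $w+(w,v)e$, subtracts $v$ from $x+x'$. So we
may assume that $x$ and $x'$ lie in the closed alcoves. Exchanging $e$ and
$f$ shows that $a_1\ge b_1$.

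Put $g(x)=2-(x,\omega_1)$. The vertices of the alcove are $v_0=0$ and
$v_i=\omega_i/m_i$. By \eqref{eq:E8},
\[
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{c|ccccccccc}
 i&0&1&2&3&4&5&6&7&8\\\hline
 g(v_i)&2&0&\frac13&\frac14&\frac13&\frac25&\frac12&\frac23&1\\
 1-v_i^2&1&0&\frac19&\frac18&\frac16&\frac15&\frac14&\frac13&\frac12
 \end{array}
\]
By concavity, $1-x^2\ge\max\{g(x)/3,\ g(x)/2-1/18\}$ on the whole alcove.
The vector $e_2=2e+2f+\omega_1+\omega_1'$ is primitive and isotropic. Put
$b_2=-(\gamma,e_2)$, which is nonzero because $K$ is definite. We have
\begin{align*}
 b_2&=2(a_1-b_1)+b_1\bigl(g(x)+g(x')\bigr)>0,\\
 T&=2b_1(a_1-b_1)+b_1^2\bigl((1-x^2)+(1-x'^2)\bigr).
\end{align*}
With $r=b_2/b_1$, it follows that $T/b_1^2\ge\max\{r/3,\ r/2-1/9\}$.
This maximum is at least $\frac7{18}\min\{1,r^2\}$: use the first entry for
$r\le6/7$ and the second for $r\ge6/7$. Finally, $b\le\min\{b_1,b_2\}$.
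\end{proof}

\begin{lemma}\label{lem:cover2}
If $n=2$ and $\dist(\xi,P)^2>3/2$, then $\sigma(S)<16+\frac7{18}d_*$.
\end{lemma}
\begin{proof}
We have $d\ge2$. Lemma~\ref{lem:cover} gives the assertion for $d=2$ and in
cases (a) and (b). So let $d\ge3$, and let $R$ be as in case (c). The lattice
$S\cap R$ has determinant $3d^2$ and minimum $m\in[6,2d]$.

The nonzero squares in $A_2$ are $2,6,8,14,\dots$. If $m=8$, then $S$
contains twice a root but not the root itself, so $d$ is even. If $m\ge14$,
then $d\ge7$. In both cases \eqref{eq:correct} and \eqref{eq:plane}, with
$m_0=8$, give $\sigma(S)\le16+\frac38d^2<16+\frac7{18}d_*$.

Let $m=6$. Then $\alpha-\beta\in S$ for a basis $\alpha,\beta$ of $R$
consisting of roots with $(\alpha,\beta)=-1$, and $\alpha$ generates $P/S$.
Put $\eta=\alpha+\beta$ and $\xi'=\xi-t\eta$, where
$t\equiv(\alpha,\xi)\pmod1$ and $|t|\le\frac12$. Then $(R,\xi')\subset\Z$.

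Let $\Phi$ be the component of the root system of $P$ containing $\alpha$.
We claim that $(\Phi,\xi')\not\subset\Z$. Otherwise, for $P=E_8\oplus E_8$,
one component of $\xi'$ lies in $E_8$. For $P=D_{16}^+$, we get
$\xi'\in D_{16}'=P\cup(P+\eps_j)$, where we may take $\eps_j\perp\eta$.
Either way $\dist(\xi,P)^2\le2t^2+1\le3/2$, contrary to the hypothesis.

The roots of $\Phi$ not perpendicular to $\alpha$ generate $\Z\Phi$, as one
sees by taking $\alpha=\eps_1+\eps_2$ in $D_8^+$ or $D_{16}$. So one of them,
say $\rho$, has $(\rho,\xi')\notin\Z$. Its projection to $R\otimes\R$ is a
nonzero vector of $R'$ of square less than $2$, hence of square $2/3$.
Its component $\rho^*$ perpendicular to $R$ thus has square $4/3$.
Put $\rho_0=\rho-(\rho,\eta)\alpha$. Then $\rho_0\perp\eta$, and
$(\rho_0,\xi)\equiv(\rho,\xi')\pmod1$ shows that $\rho_0\notin S$.

Project $R_1=R+\Z\rho$ along $\alpha-\beta$. The images of $\alpha$ and
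$\rho_0$ are $\eta/2$ and $\rho^*$. They form an orthogonal basis of the
image, with squares $1/2$ and $4/3$. The image $N$ of $S\cap R_1$ has index
$d$ in this lattice, so $\det N=2d^2/3$. It contains neither $\rho^*$ nor
$j\eta/2$ for $0<|j|<d$. Hence $11/6\le\min N\le d$, the upper bound coming
from (F4). By \eqref{eq:correct}, \eqref{eq:layers} and \eqref{eq:plane},
\[
 \sigma(S)\le8+6+\frac{11}6+\frac{4d^2}{11}<16+\frac7{18}(d^2-1)
 \qquad(d\ge3).\qedhere
\]
\end{proof}

\subsection{Sparse sublattices and existence of decompositions}

\begin{lemma}\label{lem:P16}
Let $P$ have rank $16$, let $S=S_\xi$ be sparse, and let $(w,h)$ be
admissible. If $w=0$, then $h\ge7$. If $w\ne0$, then $h^2w^2\ge64$.
\end{lemma}
\begin{proof}
For $E_8\oplus E_8$, apply Lemma~\ref{lem:E8} to each factor. If exactly one
component of $w$ vanishes, this gives $h^2w^2\ge49\cdot2$.

Let $P=D_{16}^+$. By Lemma~\ref{lem:Dk}, at most $2h+\min\{h,2\}$ coordinates
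of $w$ vanish. This settles the case $w=0$. Next, fix $j>0$. For the indices
with $|w_i|=j$, the numbers $\operatorname{sgn}(w_i)\xi_i$ take at most $h$
values modulo $1$, and five equal values would give $A_4\subset S$. So there
are at most $4h$ such indices. Filling the sixteen coordinates with the
smallest absolute values that these restrictions allow gives the following
lower bounds for $w^2$:
\[
 \begin{array}{c|cccccc}
 h&1&2&3&4&5&\ge6\\\hline
 0\ne w\in D_{16}&72&16&8&6&4&2\\
 w\in(\Z+\frac12)^{16}&84&20&12&4&4&4
 \end{array}
\]
In every case $h^2w^2\ge64$.
\end{proof}

\begin{proposition}\label{prop:n2}
$R_2(\gamma)>0$ whenever $\gamma^2<0$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:low} gives $T\ge\frac7{18}d^2$. Suppose first that $K$ is not
sparse. If $T\ge d^2/2$, use Corollary~\ref{cor:dense}. If $T<d^2/2$, then
$\dist(\xi,P)^2>3/2$ by Lemma~\ref{lem:cusp}(i), and we use
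Lemmas~\ref{lem:cover2} and~\ref{lem:cusp}(iv).

Now let $K$ be sparse. Lemmas~\ref{lem:cusp} and~\ref{lem:P16} give $d\ge7$
and $\min S'\ge64/d^2$. Hence
\[
 T\ge20,\qquad\min K'\ge24/T.
\]
We apply Proposition~\ref{prop:circle} to $L=K$ and $t=T/8+1$, with
$\kappa=17/2$, $\ell=1$, $\beta=4$, $p=7/2$, $k_p=7\pi/10$ and $\lambda=24/T$.

As $K$ has at most $68$ roots, \eqref{eq:theta} gives $\theta(4/5)<7.92$.
By \eqref{eq:large}, $Y^4\psi(Y)\le\frac43\sqrt T\,Y^{7/2}$ for $Y\ge5/4$.
For $\sqrt3/2\le Y\le5/4$ and $y=1/Y$, inequality \eqref{eq:small} gives
\[
 Y^4\psi(Y)/\sqrt T\le y^{9/2}+6.92\,y^{9/2}e^{-2\pi(y-4/5)}
 <1.92+2.54<\tfrac43\bigl(\tfrac32\bigr)^{7/2},
\]
since the second term decreases for $y\ge4/5$. So \eqref{eq:hyp} holds with
$C=\frac43\sqrt T$ and $Y_1=3/2$, and
\[
 J\le\max\{5.52\sqrt T,\ 0.00191\,T^3\}.
\]
Take $y=6/(T+8)\le3/14$, so that $s=3\pi/2$. For $T\ge20$ we get $Jy^3<0.42$.
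The left side of \eqref{eq:criterion} is less than $0.01+0.01+0.42=0.44$.
The right side is $2\pi(3\pi/2)^{15/2}e^{-3\pi/2}/\Gamma(17/2)>0.45$.
\end{proof}

\section{The general case of \texorpdfstring{$\II_{8n+1,1}$}{II(8n+1,1)}}
\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nonneg} and Lemma~\ref{lem:coset}(i) prove (ii)
and (iii).

There are even unimodular lattices of minimum $4$ in ranks $24$, $32$ and
$40$ \cite[Chapter~7, \S7]{CS}. Their orthogonal sums give a lattice $P$
without roots for every $n\ge3$. In $M=U\oplus P$ we have $R_n(e)=0$ by
(iii), and $R_n(e+mf)=0$ for all $m\ge1$ by Lemma~\ref{lem:split}.
This proves (iv), and the necessity of $n\le2$ in (i).

For $n\le2$, every $P$ has roots by (F1). Hence
Propositions~\ref{prop:nonneg}, \ref{prop:n1} and~\ref{prop:n2} complete
the proof of (i). They also give (v) for $n\le2$, because both sets of
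vectors in that statement are then empty.

It remains to prove (v) for $n\ge3$. Let $u$ be a shortest nonzero vector
of $K'$, and put $L=K\cap u^\perp$ and $c=\det L$. By
Lemma~\ref{lem:coset}(ii) and (F4),
\[
 \ell(L)\le2,\qquad c=\delta u^2\ll_nT^{8n/(8n+1)}.
\]
Suppose that $c\ge2$ or $k\ge2$. Then $\delta/c\le T/2$, so
$R_n(\gamma)\ge a_L(\nu,t)$ for a compatible index with $t\ge T/16$.
Since $t/c\gg_nT^{1/(8n+1)}$, Corollary~\ref{cor:linear} gives
$R_n(\gamma)>0$ as soon as $T\ge T_n^*$, where $T_n^*$ depends only on $n$.

Thus $T\ge T_n^*$ and $R_n(\gamma)=0$ force $\gamma$ to be primitive and $L$
to be unimodular. By Lemma~\ref{lem:split}, $L$ then has no roots.
The same lemma gives the converse.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} M.~Aprodu and Y.~Kim, \emph{On the Borisov--Nuer conjecture and
the image of the Enriques-to-K3 map}, arXiv:1905.09623.
\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in
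the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.
\bibitem{Beauville} A.~Beauville, \emph{An introduction to Ulrich bundles},
Eur. J. Math. \textbf{4} (2018), 26--36.
\bibitem{Borcherds} R.~E.~Borcherds, \emph{The Leech lattice and other
lattices}, Ph.D. thesis, Cambridge; arXiv:math/9911195.
\bibitem{BN} L.~Borisov and H.~Nuer, \emph{Ulrich bundles on Enriques
surfaces}, Int. Math. Res. Not. (2018), no.~13, 4171--4189.
\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters
4--6}, Springer, 2002.
\bibitem{BD} T.~D.~Browning and R.~Dietmann, \emph{On the representation of
integers by quadratic forms}, arXiv:math/0603358.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices
and groups}, 3rd ed., Springer, 1999.
\bibitem{Dawes} M.~Dawes, \emph{A very short proof of the Borisov--Nuer
conjecture}, arXiv:1907.04856.
\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman,
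\emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc.
\textbf{16} (2003), 537--579.
\bibitem{Iwaniec} H.~Iwaniec, \emph{Topics in classical automorphic forms},
Amer. Math. Soc., 1997.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{Nathanson} M.~B.~Nathanson, \emph{A short proof of Cauchy's polygonal
number theorem}, Proc. Amer. Math. Soc. \textbf{99} (1987), 22--24.
\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and
some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{Rouse} J.~Rouse, \emph{Integers represented by positive-definite
quadratic forms and Petersson inner products}, arXiv:1802.03437.
\bibitem{Serre} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.
\bibitem{Waibel} F.~Waibel, \emph{Uniform bounds for norms of theta series and
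arithmetic applications}, arXiv:2012.04311.
\bibitem{WY} H.~Wang and S.~Yi, \emph{The Borisov--Nuer conjecture and root
decompositions in even unimodular Lorentzian lattices}, arXiv:2610.38414.
\end{thebibliography}
\end{document}
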